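\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[unicode]{hyperref}

\renewcommand{\k}{\Bbbk}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
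\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\title[Solvable subgroups from families of automorphisms]{Solvable subgroups from families of automorphisms of affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible affine variety and $s$ the maximal dimension of an orbit of $\SAut(X)$.
Perepechko showed that, in characteristic zero and for $s\le1$, the neutral component of $\Aut(X)$ is nested by connected solvable algebraic groups.

We prove a quantitative theorem for all $X$ and all characteristics.
If $V$ is an irreducible $n$-dimensional family of automorphisms of $X$, then the closure of $VV^{-1}$ contains a connected solvable algebraic group of dimension at least $n-\binom s2$.
The constant is optimal for every $s$ and every $\dim X$.
We also extend Perepechko's theorem to arbitrary characteristic.
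\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\k$ of arbitrary characteristic, and $X$ always denotes an irreducible affine variety.
An algebraic family in the ind-group $\Aut(X)$ often generates a group of infinite dimension.
How much of such a family is accounted for by actions of algebraic groups?

Let $\SAut(X)$ be the group generated by the $\Ga$-subgroups of $\Aut(X)$, let $\ML(X)=\cO(X)^{\SAut(X)}$ be the Makar-Limanov invariant, and put
\[
  s(X):=\max_{x\in X}\dim \SAut(X)\,x .
\]
The varieties with $s(X)=0$ are the \emph{rigid} ones, and those with $s(X)=1$ are the \emph{semirigid} ones; see Subsection~\ref{subsec:unipotent}.
For these two classes, in characteristic zero, the question was answered by Perepechko \cite[Theorems~1.2 and~1.3]{Per26}.
The neutral component $\Aut^\circ(X)$ is nested and equals $T\ltimes\SAut(X)$ for a torus $T$, so every irreducible family through the identity lies in a connected solvable algebraic group.
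This settled the neutral component conjecture.
For the subgroup generated by $\Ga$- and $\Gm$-actions, for surfaces, and for torus actions of complexity one, see \cite{PeRe23}, \cite{BePe26}, and \cite{Ras26}, respectively, and the references there.

No such description holds for $s(X)\ge2$.
The group $\Aut^\circ(X)$ is then not nested in characteristic zero \cite{PeRe23}, and for the surfaces of Blanc and Dubouloz \cite{BlDu15} it is not even generated by algebraic subgroups.
Our main theorem says that solvable algebraic groups nevertheless account for all but boundedly many parameters of any family, on any $X$.

\begin{theorem}[General case]\label{thm:main}
Let $V\subseteq\Aut(X)$ be an irreducible subvariety, and put $s=s(X)$.
Then $\overline{VV^{-1}}$ contains a connected solvable algebraic subgroup $B$, with unipotent radical $U$, such that
\[
  \dim V-\dim B\le\min\left\{\binom s2,\ \dim U\right\}.
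\]
\end{theorem}

The constant $\binom s2$ depends neither on the dimension of $V$ nor on the degrees of its members.
It cannot be lowered for any pair $(s,\dim X)$, and the closure cannot be omitted; see Example~\ref{ex:sharp}.
If $X$ is rigid, then $B$ is a torus of dimension at least $\dim V$, and it follows at once that $\Aut^\circ(X)$ is a torus.

The theorem is effective.
Fix a closed embedding of $X$ into an affine space, and let $\Aut(X)_{\le d}$ be the set of $g$ such that $g$ and $g^{-1}$ are given by polynomials of degree at most $d$.

\begin{corollary}\label{cor:degree}
For every closed subgroup $G\subseteq\Aut(X)$ and every $d\ge1$, the set $G\cap\Aut(X)_{\le d^2}$ contains a connected unipotent algebraic subgroup of dimension at least
\[
  \dim\bigl(G\cap\Aut(X)_{\le d}\bigr)-\binom{\dim X+1}{2}.
\]
\end{corollary}

The second bound in Theorem~\ref{thm:main} needs no action on a variety.
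It is attained when $V$ is a connected reductive group.

\begin{theorem}[Affine ind-groups]\label{thm:ind}
Let $V$ be an irreducible subvariety of an affine ind-group.
Then $\overline{VV^{-1}}$ contains an algebraic subgroup $T\ltimes U$, with $T$ a torus and $U$ connected unipotent, such that $\dim V\le\dim T+2\dim U$.
\end{theorem}

We apply this to automorphisms of $\ML(X)$.
Part~(ii) below is the theorem of \cite{Per26} without the restriction on the characteristic, and part~(i) allows any value of $s(X)$.

\begin{theorem}[Neutral components]\label{thm:structure}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose that some connected unipotent algebraic subgroup of $\Aut(X)$ has general orbits of dimension $s(X)$.
Then $\Aut^\circ(X)$ acts on $\ML(X)$ through an algebraic torus.
\item If $s(X)\le1$, then $\Aut^\circ(X)$ is nested, and $\Aut^\circ(X)=T\ltimes\SAut(X)$ for every maximal torus $T\subseteq\Aut(X)$.
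\end{enumerate}
\end{theorem}

We do not know whether the hypothesis in~(i) can be dropped.

In related work, Cantat, Kraft, Regeta, and van Santen proved that an irreducible family through the identity generates an algebraic group if it generates a solvable one \cite[Theorem~A]{CKRS26a}.
Here nothing is assumed about the group generated by $V$.
The idea of obtaining subgroups from translates of a set going to infinity is due to Peterzil and Steinhorn in the o-minimal setting \cite{PeSt99}.
Kamensky, Starchenko, and Ye used it to construct solvable subgroups of linear algebraic groups \cite{KSY23}.
Section~\ref{sec:degeneration} is a variant of this idea.

The proof has three steps and uses no derivations.
In Section~\ref{sec:degeneration} we pass from $V$ to a variety $W$ of the same dimension that is a torsor under a connected solvable group $B$ over a complete base $P$.
It remains to bound $\dim P$.
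Since $W$ is affine, Artin's vanishing theorem gives $\dim P\le\dim U$ (Section~\ref{sec:ind}).
In Section~\ref{sec:main} we map $P$ to a product of projective spaces by $B$-eigenvectors in $\cO(X)$.
If general $U$-orbits have dimension $a$, then the image has dimension at most $a$, and it is a point when $a=s$.
The components of the fibers map finitely to the flag variety of an $a$-dimensional vector space.
Together these give the bound $\binom s2$.
Section~\ref{sec:structure} contains the proof of Theorem~\ref{thm:structure}.

\section{Preliminaries}

\subsection{Ind-groups}

Our reference is \cite{FuKr18}, and \cite[Section~2]{CKRS26a} for arbitrary characteristic.
An \emph{affine ind-group} is a group $G=\bigcup_dG_d$, filtered by closed immersions of affine varieties, whose multiplication and inversion restrict to morphisms between members of the filtration.
Its neutral element is denoted by $e$.
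A \emph{subvariety} of $G$ is a reduced locally closed subvariety of some $G_d$.
An \emph{algebraic subgroup} is a subgroup that is a closed subvariety; it is a linear algebraic group.
We call $G$ \emph{nested} if it has an increasing sequence of algebraic subgroups such that every subvariety lies in one of them.
Every subvariety of the neutral component $G^\circ$ lies in an irreducible subvariety through $e$ \cite[Lemma~2.1]{CKRS26a}.

We shall need automorphisms of rings of invariants, which may fail to be finitely generated.

\begin{lemma}\label{lem:subalgebra}
Let $A$ be a subalgebra of a finitely generated $\k$-domain.
Then $\Aut(A)$ is an affine ind-group with the following property.
A map $\gamma\colon C\to\Aut(A)$ from a variety is a morphism if and only if, for each $f\in A$, both maps $c\mapsto\gamma_c^{\pm1}(f)$ are morphisms to a finite-dimensional subspace of $A$.
\end{lemma}

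\begin{proof}
Exhaust $A$ by finite-dimensional subspaces $A_1\subseteq A_2\subseteq\cdots$, where $A_1$ generates the field $\Frac A$.
Put $G_d=\{g\in\Aut(A)\mid g^{\pm1}(A_1)\subseteq A_d\}$.

We first show that, for $f\in A$, the set $G_d(f)$ spans a finite-dimensional space $A_{d,f}$.
Write $f=f_1/f_2$ with $f_i\in\k[A_1]$.
Then $g(f_1)$ and $g(f_2)$ stay in a finite-dimensional space for $g\in G_d$.
Embed $A$ in $\cO(Y)$ for a normal affine variety $Y$, and take a normal projective completion of $Y$.
The order along a boundary divisor takes finitely many values on a finite-dimensional space.
So the functions $g(f)\in\cO(Y)$ have poles of bounded order, as required.

Choose $d'\ge d$ with $G_d(A_d)\subseteq A_{d'}$, and embed $G_d$ in $\Hom(A_d,A_{d'})^2$ by $g\mapsto(g,g^{-1})$.
Let $(\alpha,\beta)$ lie in the closure $\overline{G_d}$.
Then $\alpha$ and $\beta$ extend to homomorphisms $\k[A_d]\to A$, map $A_1$ into $A_d$, and satisfy $\alpha\beta=\beta\alpha=\mathrm{id}$ on $A_1$, because these are closed conditions.
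Hence they are injective on $\k[A_1]$, therefore on $\k[A_d]$, and they extend to mutually inverse automorphisms of $\Frac A$.

For $f=f_1/f_2$ as above, consider the linear system $\alpha(f_2)\,\xi=\alpha(f_1)$ in the unknown $\xi\in A_{d,f}$.
Its coefficients are regular on $\overline{G_d}$, its matrix is everywhere injective, and it is solvable on a dense subset.
Thus it is solvable everywhere, and the solution $\alpha(f)\in A_{d,f}$ is regular on $\overline{G_d}$.
The same holds for $\beta$.
We conclude that $G_d$ is closed and that $\cO(G_d)$ is the algebra generated by all matrix coefficients of $g$ and $g^{-1}$.
It follows that $G_d\subseteq G_{d+1}$ is a closed immersion and that the stated property holds.
That property shows that the group operations are morphisms.
\end{proof}

From now on $A:=\cO(X)$, and $\Aut(X)$ acts on $A$ by $gf=f\circ g^{-1}$.
In this case the lemma gives the usual ind-group structure.

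\subsection{Unipotent subgroups}\label{subsec:unipotent}

The orbits of $\SAut(X)$ are irreducible and locally closed, and those of dimension $s(X)$ fill an open set \cite[Proposition~2.4]{CKRS26b}.
The next lemma is the familiar construction of replicas.

\begin{lemma}\label{lem:replica}
Let $\Sigma\subseteq A\setminus\{0\}$ be a multiplicative set such that $\Sigma^{-1}A=A'[t]$ is a polynomial ring over a subalgebra $A'\supseteq\Sigma$.
Then, for some $c\in\Sigma$, the $A'$-automorphisms $t\mapsto t+\tau c$, $\tau\in\k$, preserve $A$ and form a $\Ga$-subgroup of $\Aut(X)$.
\end{lemma}

\begin{proof}
The image of $f\in A$ is a finite sum $f+\sum_{j\ge1}\tau^jc^jf_j$, where the $f_j\in\Sigma^{-1}A$ do not depend on $c$.
Take for $c$ a common denominator of the $f_j$, as $f$ runs over finitely many generators of $A$.
\end{proof}

\begin{lemma}\label{lem:cylinder}
Let $U\subseteq\Aut(X)$ be a connected unipotent algebraic subgroup with general orbits of dimension $a$.
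\begin{enumerate}[(i)]
\item There is $0\ne h\in A^U$ such that $A_h=(A^U)_h[t_1,\dots,t_a]$ is a polynomial ring and the fibers of $X_h\to\Spec(A^U)_h$ are $U$-orbits.
\item We have $a\le s(X)$. If $a=s(X)$, then $A^U=\ML(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rosenlicht's theorem in the form \cite[Theorem~2]{Bri21}, there is a $U$-stable dense open subset $X_0\simeq\bA^a\times Y$ in which the orbits are the fibers over $Y$.
(No factor $\bA^1\setminus\{0\}$ occurs, since all units on $U$ are constant.)
Any nonzero invariant $h$ in the ideal of $X\setminus X_0$ satisfies~(i).

Applying Lemma~\ref{lem:replica} to each $t_i$, we get $Ux\subseteq\SAut(X)\,x$ for $x\in X_h$.
Hence $a\le s(X)$ and $\ML(X)\subseteq A^U$.
If $a=s(X)$, then $Ux$ is dense in $\SAut(X)\,x$ for all $x\in X_h$, which gives the opposite inclusion.
\end{proof}

In particular, if $s(X)=1$, then all nontrivial $\Ga$-actions have the same invariants, that is, $X$ is semirigid.
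Conversely, if $X$ is semirigid, then $\SAut(X)$ preserves the fibers in~(i) for any $U\simeq\Ga$, so $s(X)=1$.

\section{The degeneration lemma}\label{sec:degeneration}

Let $G$ be an affine ind-group.
For a nonempty closed subvariety $W\subseteq G$, the right stabilizer
\[
  \St(W):=\{g\in G\mid Wg=W\}=\bigcap_{w\in W}\bigl(w^{-1}W\cap W^{-1}w\bigr)
\]
is an algebraic subgroup of dimension at most $\dim W$.
If $S\subseteq\St(W)$ is a closed subgroup, then $(w,g)\mapsto(w,wg)$ is a closed immersion $W\times S\to W\times W$.
Therefore $W/S$ is a separated algebraic space of finite type, and $W\to W/S$ is an $S$-torsor \cite[Corollaire~10.4]{LMB00}.

\begin{lemma}[Degeneration lemma]\label{lem:degeneration}
Let $V\subseteq G$ be an irreducible subvariety of dimension $n$, and put $Z=\overline{VV^{-1}}$.
There are a closed irreducible subvariety $W$ of dimension $n$ and a connected solvable algebraic subgroup $B$ such that $B\subseteq W\subseteq Z$, $WB=W$, and $W/B$ is proper.
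\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of closed irreducible $n$-dimensional subvarieties $W\subseteq G$ with $WW^{-1}\subseteq Z$.
It contains $\overline V$ and is stable under right translations.
Choose $W\in\mathcal C$ with $\dim\St(W)$ maximal, and translate it so that $e\in W$.
Put $S=\St(W)^\circ$ and $P=W/S$.
Then $S\subseteq W\subseteq Z$.
It suffices to prove that $P$ is proper, because we may then take for $B$ a Borel subgroup of $S$.

\smallskip
\emph{Step 1: the family of translates.}
Let $\mathcal R=(W\times W)/S$, with $S$ acting diagonally.
The map $(w,w')\mapsto(wS,w'w^{-1})$ identifies $\mathcal R$ with a closed subspace of $P\times Z$ that is flat over $P$; both assertions are clear after the base change $W\to P$.
Its fiber over $wS$ is $Ww^{-1}$.
The second projection of $W\times W$ induces a surjective morphism
\[
  \sigma\colon\mathcal R\to P,\qquad(wS,g)\mapsto gwS.
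\]

By Chow's lemma \cite[IV.3.1]{Knu71}, there are an irreducible projective variety $\overline P$, a dense open subset $P'\subseteq\overline P$, and a proper birational morphism $\pi\colon P'\to P$.
Let $\cW\subseteq\overline P\times Z$ be the closure of the generic fiber of $\mathcal R$.
After blowing up $\overline P$ and replacing $P'$ by its preimage, we may assume that $\cW$ is flat over $\overline P$ \cite[I.5.2.2]{RaGr71}.
By flatness of $\mathcal R$ we have $\cW|_{P'}=\mathcal R\times_PP'$, so $\sigma$ induces a dominant morphism $\cW|_{P'}\to P$, again denoted by $\sigma$.
The variety $\cW$ is irreducible and contains $\overline P\times\{e\}$, and its fibers $\cW_y\subseteq Z$ have pure dimension $n$.

If $\partial:=\overline P\setminus P'$ is empty, then $P$ is proper.
Suppose instead that there is a point $y_0\in\partial$, and let $Y$ be the fiber $\cW_{y_0}$ with its reduced structure.

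\smallskip
\emph{Step 2: for each $g_0\in Y$ there is $y_0'\in\partial$ with $Yg_0^{-1}=\cW_{y_0'}$ as sets.}
Put $R=\k[[z]]$ and $K=\k((z))$.
Let $P^0\subseteq P$ be a dense open subspace over which $\pi$ is an isomorphism.
Choose $(y,g)\in\cW(R)$ with special point $(y_0,g_0)$ and with generic point in $\sigma^{-1}(P^0)$.
The point $\sigma(y_K,g_K)\in P^0(K)$ extends to some $y'\in\overline P(R)$.
Let $y'_0$ be its special point.

For large $d$, both $\cW_{y'}$ and $\cW_y\,g^{-1}$ are $R$-flat closed subschemes of $G_d\times\Spec R$.
They have the same generic fiber, since $W(gw)^{-1}=Ww^{-1}g^{-1}$.
Hence
\begin{equation}\label{eq:translate}
  \cW_{y'}=\cW_y\,g^{-1},
\end{equation}
and the special fibers give $\cW_{y_0'}=Yg_0^{-1}$ as sets.

Assume that $y_0'\in P'$, so that $y'\in P'(R)$.
Since $e\in\cW_y(R)$, equality~\eqref{eq:translate} gives $(y',g^{-1})\in\cW|_{P'}(R)$.
The image of this point under $\sigma$ is an $R$-point of $P$ extending $\pi(y_K)$.
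As $\pi$ is proper, $y_K$ extends to an $R$-point of $P'$.
This contradicts $y_0\in\partial$.
Thus $y'_0\in\partial$.

\smallskip
\emph{Step 3: the stabilizer of $Y$ is too large.}
By Step~2 we have $YY^{-1}\subseteq Z$, so the irreducible components of $Y$ belong to $\mathcal C$.
The set
\[
  \Gamma=\{(g,y)\in Y\times\partial\mid Yg^{-1}=\cW_y\text{ as sets}\}
\]
is constructible by Chevalley's theorem and projects onto $Y$ by Step~2.
Each fiber of $\Gamma\to\partial$ lies in a coset $g\St(Y)$.
Therefore
\[
  \dim\St(Y)\ge n-\dim\partial>n-\dim P=\dim S.
\]
The connected group $\St(Y)^\circ$ stabilizes every component of $Y$.
This contradicts the choice of $W$.
\end{proof}

\section{The case of affine ind-groups}\label{sec:ind}

\begin{setup}\label{setup:torsor}
Let $B=T\ltimes U$ be a connected solvable algebraic subgroup of an affine ind-group $G$, with maximal torus $T$ and unipotent radical $U$.
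Let $W\subseteq G$ be a closed irreducible subvariety such that $WB=W$ and $P:=W/B$ is proper.
These conditions persist when $W$ is replaced by a left translate.
\end{setup}

We write $H^i$ for \'etale cohomology with coefficients in $\QQ_\ell$, where $\ell\ne\operatorname{char}\k$, and use three standard facts.
\begin{enumerate}[(C1)]
\item If $N$ is an affine variety, then $H^i(N)=0$ for $i>\dim N$.
This is Artin's vanishing theorem \cite[VI.7.2]{Mil80}.
\item A Zariski locally trivial fibration in affine spaces induces an isomorphism in cohomology.
Recall that torsors under connected solvable linear groups over varieties are Zariski locally trivial.
\item Let $Q$ be an irreducible complete variety of dimension $q$, and $\widehat Q\to Q$ a torsor under a torus $D$ of dimension $r$.
Then
\[
  H^{2q+r}(\widehat Q)\simeq H^{2q}(Q)\otimes H^r(D)\simeq\QQ_\ell,
\]
since this is the top corner of the Leray spectral sequence $E_2^{ij}=H^i(Q)\otimes H^j(D)$.
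Suppose a morphism between two such torsors is equivariant for an isogeny of tori and covers a generically finite surjection of the bases.
By functoriality it is bijective on $H^{2q+r}$, as it acts on the two factors by the respective degrees.
\end{enumerate}

\begin{proposition}\label{prop:unipotent-bound}
In Setup~\ref{setup:torsor}, we have $\dim P\le\dim U$.
\end{proposition}

\begin{proof}
There is a finite surjection $P'\to P$ from an irreducible complete variety \cite[Th\'eor\`eme~16.6]{LMB00}.
The $B$-torsor $W'=W\times_PP'$ is finite over $W$, hence affine.
Applying (C2) to $W'\to W'/U$ and (C3) to $W'/U\to P'$, we find that $W'$ has nonzero cohomology in degree $2\dim P+\dim T$.
By (C1), this degree is at most $\dim W'=\dim P+\dim T+\dim U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Take $W$ and $B$ from Lemma~\ref{lem:degeneration}.
Then $\dim V=\dim P+\dim T+\dim U$, and Proposition~\ref{prop:unipotent-bound} applies.
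\end{proof}

\section{The general case: the optimal bound}\label{sec:main}

We keep Setup~\ref{setup:torsor}, now with $G=\Aut(X)$.
Let $a$ be the dimension of a general $U$-orbit in $X$.

\begin{setup}[Flags]\label{setup:flags}
For $\chi\in X^*(T)=X^*(B)$, let $\cL_\chi=W\times^B\k_\chi$ be the associated line bundle on $P$.
If $f\in A$ is a $B$-eigenvector of weight $\chi$, then $\cL_\chi$ is the pullback of $\cO(-1)$ under the morphism $wB\mapsto[wf]$ to a finite-dimensional projective space.

Choose a finite-dimensional $B$-submodule $E$ that generates the algebra $A$, and a $B$-stable complete flag $0=E_0\subset E_1\subset\dots\subset E_m=E$.
Let $\mu_j$ be the weight of $E_j/E_{j-1}$.
The subspaces $wE_j\subset A$ are the fibers of vector bundles $\mathcal E_j$ on $P$, and $\mathcal E_j/\mathcal E_{j-1}\simeq\cL_{\mu_j}$.
\end{setup}

\begin{lemma}\label{lem:ample}
The space $P$ is a projective variety, and $\cL_\chi$ is ample for some $\chi$.
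\end{lemma}

\begin{proof}
The flags $wE_\bullet$ define a morphism from $P$ to a variety of partial flags in the finite-dimensional span of $WE$.
The stabilizer $B'$ of $E_\bullet$ in $\Aut(X)$ is a solvable algebraic subgroup, because $E$ generates $A$.
Hence $B'/B$ is affine \cite[Theorem~1]{Bri21}.
Each reduced fiber $(W\cap wB')/B$ is proper and maps injectively to $B'/B$, so it is finite.
The morphism is thus finite, and the pullback of an ample line bundle on the flag variety is an ample product of powers of the $\cL_{\mu_j}$.
\end{proof}

\begin{setup}[Eigenvectors and a general orbit]\label{setup:orbit}
Choose $T$-eigenvectors $f_1,\dots,f_r\in A^U$ whose weights $\chi_1,\dots,\chi_r$ form a basis of the $\QQ$-span of all weights of $A^U$.
Let $E'\subseteq A$ be a finite-dimensional subspace containing all $wf_i$ with $w\in W$, and put
\[
  \psi\colon P\to\PP(E')^r,\quad wB\mapsto([wf_1],\dots,[wf_r]),\qquad Q:=\psi(P).
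\]
Let $T_1\subseteq T$ be the largest subtorus on which all $\chi_i$ are trivial, and put $B_1=T_1\ltimes U$.
The group $B_1$ acts trivially on $A^U$.

Take $h$ as in Lemma~\ref{lem:cylinder}.
Let $O\simeq\bA^a$ be the $U$-orbit of a point of $X_h$ that has trivial stabilizer in $T$ and at which no $f_i$ vanishes.
Rescale so that $f_i|_O=1$.
The orbit $O$ is a common level set in $X$ of the functions in $A^U$.
Hence it is stable under every automorphism of $X$ that fixes $A^U$ pointwise, in particular under $B_1$.
The stabilizer in $B_1$ of a point of $O$ surjects onto $B_1/U$, so it contains a conjugate of $T_1$.
Therefore $T_1$ has a fixed point $x\in O$.
\end{setup}

\begin{proposition}[The image]\label{prop:image}
We have $\dim Q\le a$.
If $a=s(X)$, then $Q$ is a point.
\end{proposition}

\begin{proof}
Put $q=\dim Q$, and let $\widehat Q\subseteq(E'\setminus\{0\})^r$ be the preimage of $Q$.
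It is a $\Gm^r$-torsor over $Q$.
Choose an irreducible closed subvariety $P'\subseteq P$ of dimension $q$ with $\psi(P')=Q$, and let $W'\subseteq W$ be its preimage.
Consider the morphisms
\[
  Y:=W'\times^{B_1}O\longrightarrow W'/B_1\longrightarrow\widehat Q,\qquad
  [w,y]\mapsto wB_1\mapsto(wf_1,\dots,wf_r).
\]
The first is a locally trivial fibration with fiber $\bA^a$.
The second covers $P'\to Q$ and is equivariant for the isogeny $(\chi_1,\dots,\chi_r)\colon T/T_1\to\Gm^r$.
By (C2) and (C3), the map $H^{2q+r}(\widehat Q)\to H^{2q+r}(Y)$ is nonzero.

On the other hand, $Y\to\widehat Q$ factors through
\[
  N=\{(\xi,g_1,\dots,g_r)\in X\times\widehat Q\mid g_1(\xi)=\dots=g_r(\xi)=1\}
\]
by $[w,y]\mapsto(wy,wf_1,\dots,wf_r)$.
The equations force all $g_i$ to be nonzero, so $N$ is closed in the affine variety $X\times(E')^r$.
The closure of the image of $Y$ in $N$ is thus an affine variety with nonzero $H^{2q+r}$.
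Its dimension is at most $\dim Y=q+r+a$.
By (C1), $q\le a$.

Now let $a=s(X)$.
Then $A^U=\ML(X)$ by Lemma~\ref{lem:cylinder}, so $A^U$ is stable under $\Aut(X)$.
We may assume that $e\in W$, and we adapt a device from the proof of \cite[Lemma~3.9]{Per26}.
Let $\lambda_i$ be a linear form on $A^U$ with $\lambda_i(f_i)=1$ that vanishes on the weight spaces of weight different from $\chi_i$.
The morphism
\[
  W\to E',\qquad w\mapsto\lambda_i(w^{-1}f_i)\,wf_i,
\]
is $B$-invariant.
It is constant because $P$ is complete, and its value at $e$ is $f_i$.
Thus $[wf_i]=[f_i]$ for all $w$ and $i$.
\end{proof}

\begin{proposition}[The fibers]\label{prop:fiber}
Every fiber of $\psi$ has dimension at most $\binom a2$.
\end{proposition}

\begin{proof}
Let $F$ be a reduced irreducible component of a fiber.
After a left translation of $W$, we may assume that $eB\in F$.
We claim that every coset in $F$ has a representative that preserves $O$ and fixes $x$.

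The bundles $\cL_{\chi_i}$ are trivial on $F$, so $\cL_\chi|_F$ is torsion for every weight $\chi$ of $A^U$.
Hence, for every $T$-eigenvector $f\in A^U$, the morphism $wB\mapsto[wf]$ is constant on $F$.
Let $wB\in F$.
Then $w$ acts on the weight space $(A^U)_\chi$ by a scalar $c_\chi\in\k^*$, and $c_{\chi+\chi'}=c_\chi c_{\chi'}$ because $A$ is a domain.
Since $\k^*$ is divisible, $\chi\mapsto c_\chi$ extends to a homomorphism $X^*(T)\to\k^*$, that is, to an element $t\in T$.
The automorphism $wt^{-1}$ fixes $A^U$ pointwise, so it preserves $O$.
Multiplying it on the right by an element of $U$, we make it fix $x$.
This proves the claim.

Let $d_x\colon A\to T_x^*O$ send $f$ to the differential of $f|_O$ at $x$.
It is equivariant for all automorphisms that preserve $O$ and fix $x$, and $d_x(E)=T_x^*O$.
By the claim, $\dim d_x(wE_j)=\dim d_x(E_j)$ for all $wB\in F$.
The images of the $\mathcal E_j|_F$ under $d_x$ are therefore subbundles
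\[
  0=\mathcal D_0\subseteq\mathcal D_1\subseteq\dots\subseteq\mathcal D_m=T_x^*O\otimes\cO_F .
\]
The rank increases by one for $j$ in a set $J$ of $a$ indices and is unchanged otherwise.
For $j\in J$, the surjection of line bundles $\cL_{\mu_j}|_F\to\mathcal D_j/\mathcal D_{j-1}$ is an isomorphism.
The $\mathcal D_j$ define a morphism $\varphi$ from $F$ to the variety of complete flags in $T_x^*O$, which has dimension $\binom a2$.

It remains to show that $\varphi$ contracts no curve.
The torus $T_1$ acts faithfully on the irreducible variety $O$ and fixes $x$.
By linear reductivity it acts faithfully on $T_x^*O$, where its weights are the $\mu_j|_{T_1}$ with $j\in J$.
Hence $\chi_1,\dots,\chi_r$ and the $\mu_j$ with $j\in J$ span $X^*(T)\otimes\QQ$.
The line bundles of all these characters are trivial on a complete curve contracted by $\varphi$.
Every $\cL_\chi$ would then have degree zero on such a curve, contrary to Lemma~\ref{lem:ample}.
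\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W$ and $B$ from Lemma~\ref{lem:degeneration}, so that $\dim V-\dim B=\dim P$.
Proposition~\ref{prop:unipotent-bound} gives $\dim P\le\dim U$.
By Lemma~\ref{lem:cylinder}, $a\le s$.
If $a=s$, Propositions~\ref{prop:image} and~\ref{prop:fiber} give $\dim P\le\binom s2$.
If $a<s$, they give
\[
  \dim P\le a+\binom a2=\binom{a+1}2\le\binom s2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Apply Theorem~\ref{thm:main} to a component $V$ of $G\cap\Aut(X)_{\le d}$ of maximal dimension.
The closed set $G\cap\Aut(X)_{\le d^2}$ contains $VV^{-1}$, and hence $B=T\ltimes U$.
Both $s$ and $\dim T$ are at most $\dim X$, so $\dim V-\dim U\le\binom s2+\dim T\le\binom{\dim X+1}2$.
\end{proof}

\begin{example}[Optimality]\label{ex:sharp}
Let $Y$ be a torus of any dimension and $X=Y\times\bA^s$.
Units are invariant under $\Ga$-actions, so $s(X)=s$.
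For a finite-dimensional subspace $E\subseteq\cO(Y)$, let $V$ be the algebraic group of automorphisms
\[
  (y,v)\mapsto(y,\,gv+f(y)),\qquad g\in\GL_s,\quad f\in E^s.
\]
Then $\overline{VV^{-1}}=V$, and the Borel subgroups of $V$ have codimension exactly $\binom s2$.
If $\dim Y>0$, the dimension of $V$ can be arbitrarily large.
The group $G=\GL_s$ acting on $\bA^s$ shows that the constant in Corollary~\ref{cor:degree} is optimal too.

For the curve of translations $V=\{(t,t^2,t^3)\}\subset\Ga^3\subset\Aut(\bA^3)$ in characteristic zero, the set $VV^{-1}$ meets each line through the origin in finitely many points.
So the closure in Theorem~\ref{thm:main} is needed.
\end{example}

\section{Neutral components and the (semi)rigid case}\label{sec:structure}

We use the theorem of Bass, Connell, and Wright \cite[Theorem~4.4]{BCW77}: a finitely presented algebra over a commutative ring that is Zariski locally a polynomial algebra is the symmetric algebra of a finitely generated projective module.

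\begin{setup}\label{setup:ML}
Assume the hypothesis of Theorem~\ref{thm:structure}(i), and put $M=\ML(X)$ and $s=s(X)$.
Let $I\subseteq M$ be the ideal generated by all $0\ne h\in M$ such that $A_h$ is a polynomial ring in $s$ variables over $M_h$.
It is nonzero by Lemma~\ref{lem:cylinder}.
For each such generator $h$, the algebra $M_h$ is a quotient of $A_h$, hence finitely generated.
Finite generation is a local property, so $M_h$ is finitely generated for every $0\ne h\in I$.

Let $G$ be the stabilizer of $I$ in the affine ind-group $\Aut(M)$ of Lemma~\ref{lem:subalgebra}.
It is a closed subgroup, and restriction defines a morphism $\Aut(X)\to G$.
\end{setup}

\begin{proposition}\label{prop:torus}
The neutral component $G^\circ$ is an algebraic torus.
\end{proposition}

\begin{proof}
Suppose that $G$ has a subgroup $U\simeq\Ga$.
Put $\Sigma=M^U\setminus\{0\}$ and $L=\Frac M^U$.
The nonzero $U$-module $I$ contains some $h\in\Sigma$.
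Lemma~\ref{lem:cylinder}(i), applied to the action on $\Spec M_h$, shows that $\Sigma^{-1}M=L[y]$ is a polynomial ring.
Since $I$ meets $\Sigma$, the algebra $\Sigma^{-1}A$ is locally polynomial over $L[y]$.
Projective $L[y]$-modules are free, so
\[
  \Sigma^{-1}A=L[t_1,\dots,t_s][y].
\]
Lemma~\ref{lem:replica} now gives a $\Ga$-subgroup of $\Aut(X)$ that moves $y\in\Frac M$.
This contradicts the definition of $M$.

Thus $G$ has no nontrivial connected unipotent algebraic subgroup.
Tori in $G$ have dimension at most $\dim X$, since eigenvectors with linearly independent weights are algebraically independent.
Let $T_0\subseteq G$ be a torus of maximal dimension.
By Theorem~\ref{thm:ind}, every irreducible subvariety of $G$ has dimension at most $\dim T_0$.
If $C\subseteq G$ is an irreducible subvariety through $e$, then $\overline{CT_0}$ is irreducible and contains $T_0$, so it equals $T_0$.
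Hence $G^\circ=T_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Restriction maps $\Aut^\circ(X)$ into the torus $T_0=G^\circ$, which proves~(i).
The hypothesis of~(i) holds when $s\le1$, for the trivial group or for any $\Ga$-subgroup.
If $s=0$, then $M=I=A$, and $\Aut^\circ(X)=T_0$.

Let $s=1$, and let $\Sigma$ be the set of nonzero $T_0$-eigenvectors in $M$.
All nonzero homogeneous elements of the $X^*(T_0)$-graded ring $\Sigma^{-1}M$ are invertible.
It is therefore a Laurent polynomial ring over a field, and its Picard group is trivial.
The $T_0$-stable ideal $I$ meets $\Sigma$, so $\Sigma^{-1}A$ is locally polynomial, and hence polynomial, in one variable over $\Sigma^{-1}M$.
Since $A$ is finitely generated, $A_h=M_h[t]$ for some $h\in\Sigma$ and $t\in A$.

Every $g\in\Aut^\circ(X)$ multiplies $h$ by a scalar.
So it acts on $A_h$ and preserves $M_h$, and
\[
  g(t)=\alpha_gt+\beta_g,\qquad\alpha_g\in M_h^\times,\quad\beta_g\in M_h.
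\]
Let $C\subseteq\Aut(X)$ be an irreducible subvariety through $e$.
Then $\alpha$ is a unit on $C\times\Spec M_h$, hence a product of units on the two factors \cite[Theorem~2]{Ros61}.
Since $\alpha_e=1$, we get $\alpha_g\in\k^*$ for all $g\in C$.
The $\beta_g$ with $g\in C$ lie in a finite-dimensional $T_0$-stable subspace $E\subseteq M_h$.

Thus $C$ acts on $A_h$ through a morphism to the algebraic group $(T_0\times\Gm)\ltimes E$.
Here $T_0$ acts on $M_h$ and fixes $t$, while $\Gm$ and $E$ rescale and translate $t$.
The stabilizer of $A$ in this group is closed.
Let $B_E\subseteq\Aut(X)$ be the image of its neutral component.
It is a connected solvable algebraic subgroup containing $C$.
Letting $E$ run through an increasing sequence that exhausts $M_h$, we see that $\Aut^\circ(X)$ is nested by the groups $B_E$.

The unipotent radical $U_E$ of $B_E$ consists of translations of $t$.
It is connected and commutative, and it is killed by $p$ if $\operatorname{char}\k=p>0$.
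Hence it is a vector group, and $U_E\subseteq\SAut(X)$.
Conversely, every $\Ga$-subgroup lies in some $U_E$, so $\SAut(X)=\bigcup_EU_E$.
Finally, a maximal torus $T$ of $\Aut(X)$ is a maximal torus of $B_E$ for all large $E$.
Then $B_E=T\ltimes U_E$, and taking the union gives $\Aut^\circ(X)=T\ltimes\SAut(X)$.
\end{proof}

\end{document}
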